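\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\AH}{AH}
\newcommand{\cO}{\mathcal{O}}

\title{Vanishing coefficients of Wronskian polynomials\\ and zeros of characters of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coefficients of Wronskian Hermite polynomials, and of their analogues on the $p$-star, are normalized values of irreducible characters of the symmetric group at products of $p$-cycles. Such a value is zero when the number of cycles exceeds the size $w$ of the $p$-quotient. We prove that for every odd prime $p$ and every partition at most $6\log_p w$ of the remaining values vanish, and that the logarithmic order is optimal. For a positive proportion of all $w$, which tends to one as $p$ grows, there are no such zeros and we find the exact power of $p$ in every coefficient. In the Hermite case we obtain a logarithmic bound under an explicit condition that almost all partitions satisfy. Finally, we extend the results to the classes of odd prime power order.
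\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the question of which coefficients of a Wronskian polynomial can be zero. Fix an integer $m\geq2$ and define monic polynomials $q_k$ by
\[
	\sum_{k=0}^\infty q_k(x)\frac{t^k}{k!}=\exp\Big(xt-\frac{t^m}{m}\Big).
\]
A \textbf{partition} $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of $n$ has \textbf{degrees} $n_i=\lambda_i+\ell-i$, and its \textbf{Wronskian polynomial} is
\[
	q_\lambda:=\frac{\Wr[q_{n_1},\dots,q_{n_\ell}]}{\prod_{i<j}(n_j-n_i)}.
\]
For $m=2$ this is the \textbf{Wronskian Hermite polynomial} $\He_\lambda$, which describes the monodromy-free rational extensions of the harmonic oscillator~\cite{Oblomkov}. For $m=3$ and a staircase $\lambda$ it is a rescaled Yablonskii--Vorob'ev polynomial, from which the rational solutions of the second Painlev\'e equation are built~\cite{KanekoOchiai}.

Let $w$ be the size of the $m$-quotient of $\lambda$, also called its \textbf{$m$-weight}. Bonneux, Dunning and Stevens~\cite[Sections 3, 4 and 7]{BDS} proved that
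\[
	q_\lambda(x)=x^{n-mw}R_\lambda(x^m),\qquad R_\lambda(y)=\sum_{j=0}^w r_{\lambda,j}\,y^{w-j},
\]
where the \textbf{remainder polynomial} $R_\lambda$ is monic, $r_{\lambda,w}\neq0$, and
\begin{equation}\label{eq:r}
	r_{\lambda,j}=(-1)^j\frac{n!}{j!\,(n-mj)!\,m^j}\,\frac{\chi_\lambda(m^j,1^{n-mj})}{F_\lambda}.
\end{equation}
Here $\chi_\lambda$ is the irreducible character of $S_n$ labelled by $\lambda$ and $F_\lambda$ is its degree. They also wrote $r_{\lambda,j}$ as a signed sum of ratios of hook products. For $0<j<w$ the terms of this sum can cancel, and the formula does not tell when they do. We call an index $0\leq j\leq w$ with $r_{\lambda,j}=0$ a \textbf{vanishing coefficient}.

By~\eqref{eq:r}, counting vanishing coefficients is a case of a basic problem about the character table of $S_n$. The Murnaghan--Nakayama rule forces $\chi_\lambda(m^j,1^{n-mj})=0$ for $j>w$, and one asks how many zeros there are beyond those that the hook lengths force. Computations of Miller and Scheinerman~\cite{MillerScheinerman} suggest that such zeros are rare in the table as a whole. Peluse and Soundararajan~\cite{PS} count the forced zeros and leave the total number as an open problem.

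If $m=p$ is prime, then classical congruences show that $r_{\lambda,j}\neq0$ when $p\nmid F_\lambda$ or $p\nmid\binom wj$, but both conditions usually fail. The non-vanishing at $j=w$ is used by Giannelli, Law and McDowell~\cite{GLM} to recover the weights of $\lambda$ from the zeros of $\chi_\lambda$. Vanishing coefficients do occur: every third Yablonskii--Vorob'ev polynomial has one~\cite{KanekoOchiai,Taneda}. For $m=2$, all odd indices vanish precisely when $\lambda$ is self-conjugate. This was conjectured in~\cite{BDS} and proved by Masoero and Ruzza~\cite{MasoeroRuzza}.

Our main result is that cancellation is rare in \emph{every} row of the character table. If $m$ is a power of an odd prime $p$, then each partition of weight $w\geq1$ satisfies
\begin{equation}\label{eq:main}
	\#\{0\leq j\leq w \mid \chi_\lambda(m^j,1^{n-mj})=0\}\leq 6\log_p w,
\end{equation}
and only the constant can be improved. The bound depends neither on the core nor on the power of $p$ that divides $F_\lambda$.

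The proof has two steps. We first show that the zeros of $R_\lambda$ are $p$-adically close to each other. For this we split off an Artin--Hasse exponential from the generating function, a known device for the trivial character~\cite{Conrad,KTY,KM}, and we combine it with the passage from a partition to its $p$-quotient. It follows that the suitably normalized coefficients are the values of a polynomial in $j$ that is $p$-adically dominated by its terms of low degree. We then count the zeros of this polynomial in the manner of Skolem and Strassman, see~\cite{Robert}.

After the preliminaries in Section~\ref{sec:prelim}, the results appear in the following order.
\begin{description}
	\item[Section~\ref{sec:div}.] Theorem~\ref{thm:div} is the divisibility property on which our upper bounds rest.
	\item[Section~\ref{sec:van}.] We bound the number of vanishing coefficients.
	\begin{description}
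		\item[Section~\ref{sec:odd}.] A refined form of~\eqref{eq:main} is Theorem~\ref{thm:odd}.
		\item[Section~\ref{sec:regular}.] For a positive proportion of the weights no coefficient vanishes, see Theorem~\ref{thm:regular}.
		\item[Section~\ref{sec:hermite}.] The Hermite case, where~\eqref{eq:main} is false as it stands, is treated in Theorem~\ref{thm:hermite}.
	\end{description}
	\item[Section~\ref{sec:sharp}.] Theorem~\ref{thm:sharp} shows that the logarithm is needed.
	\item[Section~\ref{sec:general}.] Theorems~\ref{thm:extra} and~\ref{thm:ppower} deal with other cycle types, among which are those of odd prime power order.
\end{description}
Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

We collect the standard facts that we need. They can be found in~\cite{JamesKerber,Macdonald} for partitions and characters, and in~\cite{Robert} for $p$-adic numbers. Throughout, $p$ is a prime and $n=|\lambda|$.

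\subsection{Weights and quotients}

The $m$-weight $w_m(\lambda)$ is the number of hook lengths of $\lambda$ that are divisible by $m$. We write $H(\lambda)=n!/F_\lambda$ for the product of all hook lengths and $(\lambda^0,\dots,\lambda^{p-1})$ for the $p$-quotient. The hook lengths of $\lambda$ that are divisible by $p$ are $p$ times the hook lengths of the $p$-quotient~\cite[I.1, Ex.~8]{Macdonald}. Hence
\begin{equation}\label{eq:hooks}
	w_{p^{k+1}}(\lambda)=\sum_i w_{p^k}(\lambda^i),
	\qquad
	H(\lambda)=\theta\prod_i p^{|\lambda^i|}H(\lambda^i),
\end{equation}
where $k\geq0$ and $\theta$ is an integer prime to $p$. Moreover, $p\,w_{p^{k+1}}(\lambda)\leq w_{p^k}(\lambda)$.

\subsection{Schur functions and characters}

For a power series $A(t)=\sum_k h_kt^k=\exp(\sum_{k\geq1}P_kt^k/k)$ and partitions $\lambda,\tau$ we put
\[
	s_{\lambda/\tau}[A]=\det(h_{\lambda_i-\tau_j-i+j}),\qquad s_\lambda[A]=s_{\lambda/\emptyset}[A].
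\]
This is the \textbf{skew Schur function} with power sums $P_k$, and it is zero unless $\tau\subseteq\lambda$. We have $s_\lambda[\exp t]=1/H(\lambda)$ and
\begin{equation}\label{eq:product}
	s_{\lambda/\tau}[AB]=\sum_\sigma s_{\sigma/\tau}[A]\,s_{\lambda/\sigma}[B],
	\qquad
	s_{\lambda/\tau}[A(ct)]=c^{|\lambda|-|\tau|}s_{\lambda/\tau}[A].
\end{equation}
Quotients enter through the formula of Littlewood and Farahat~\cite[I.5, Ex.~24]{Macdonald}:
\begin{equation}\label{eq:littlewood}
	s_{\lambda/\sigma}[A(t^p)]=
	\begin{cases}
		\pm\prod_i s_{\lambda^i/\sigma^i}[A] & \text{if $\lambda$ and $\sigma$ have the same $p$-core,}\\
		0 & \text{otherwise.}
	\end{cases}
\end{equation}
Let $z_\rho$ be the order of the centralizer of a permutation of cycle type $\rho$. For a partition $\sigma$ of $s\leq n$, the formula of Frobenius~\cite[I.7]{Macdonald} gives
\begin{equation}\label{eq:frobenius}
	\sum_{\tau\vdash s}\chi_\tau(\sigma)\,s_{\lambda/\tau}[A]=\sum_{\rho\vdash n-s}\frac{\chi_\lambda(\sigma,\rho)}{z_\rho}\prod_iP_{\rho_i}.
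\end{equation}
Up to sign, the number~\eqref{eq:r} is the value of a central character. So it is an integer, and its absolute value is at most $n^{mj}$.

\subsection{Valuations}

Let $v$ be the \textbf{valuation} on $\overline{\mathbb{Q}}_p$ with $v(p)=1$, and let $\cO=\{x\mid v(x)\geq0\}$. We write $(x)_i=x(x-1)\cdots(x-i+1)$ and
\[
	\delta:=1-\frac1p.
\]
The \textbf{Artin--Hasse exponential} $\AH(t)=\exp(\sum_{k\geq0}t^{p^k}/p^k)$ has coefficients in $\mathbb{Z}_p$. We use two facts about polynomials.
\begin{enumerate}
	\item[(P1)] Let $\rho_1,\dots,\rho_k$ be rational. If a polynomial $\sum_I c_Iu^I$ has valuation at least $V$ whenever $v(u_l)\geq\rho_l$ for all $l$, then $v(c_I)+\sum_lI_l\rho_l\geq V$ for every multi-index $I$.
	\item[(P2)] Let $g=\sum_i\gamma_iX^i\in\mathbb{Q}_p[X]$ be non-zero, let $\mu=\min_iv(\gamma_i)$, and let $N$ be the largest index with $v(\gamma_N)=\mu$. Then $g$ has exactly $N$ zeros $\alpha_1,\dots,\alpha_N$ in $\cO$, counted with multiplicity, and
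	$v(g(x))=\mu+\sum_kv(x-\alpha_k)$ for all $x\in\cO$.
\end{enumerate}
The hypothesis of (P2) says that $p^{-\mu}g$ reduces modulo $p$ to a polynomial of degree $N$. So (P2) also holds for an expansion $g=\sum_i\gamma_i(X)_i$.

Finally, for $1\leq i\leq w$ we have
\begin{equation}\label{eq:binom}
	v(i!)\leq\frac{i}{p-1},
	\qquad
	v\bigg(\binom wi\bigg)\leq\max_{0\leq k<i}v(w-k)\leq\log_pw.
\end{equation}
For the middle inequality, let the maximum be attained at $k_0$. Then $v(w-k)\leq v(k-k_0)$ for $k\neq k_0$, and the product of these differences $k-k_0$ divides $i!$.

\section{Divisibility of Wronskian polynomials}\label{sec:div}

For $k\geq0$ we set
\[
	d_k=v\big((p^k)!\big)=1+p+\dots+p^{k-1},
	\qquad
	b_k=v\big((p^k-1)!\big)=d_k-k.
\]
The sequence $b_k$ is non-decreasing, with $b_1=0$ and $b_{k+1}\geq p^k-1\geq\delta p^k$ for $k\geq1$.

\begin{theorem}\label{thm:div}
Let $m=p^e$ with $e\geq1$. There is an integer $a$ prime to $p$, with $a=1$ if $e=1$, such that for all partitions $\lambda$ and $\tau$ we have
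\begin{equation}\label{eq:div}
	v\Big(H(\lambda)\,s_{\lambda/\tau}\big[\exp(t+zt^m/p^{d_e})\big]\Big)\geq\delta\,w_m(\lambda)
	\qquad\text{whenever } v(z-a)\geq\delta.
\end{equation}
\end{theorem}

For $\tau=\emptyset$ this is a statement about the remainder polynomial. Indeed, by~\eqref{eq:r} and~\eqref{eq:frobenius},
\begin{equation}\label{eq:FR}
	H(\lambda)\,s_\lambda\big[\exp(t+zt^m/p^{d_e})\big]=\sum_{j=0}^{w_m(\lambda)}(-1)^jp^{-b_ej}\,r_{\lambda,j}\,z^j.
\end{equation}

\begin{remark}
Take $m=p$ and $z=1$. Then Theorem~\ref{thm:div} says that the integer $\sum_{g^p=1}\chi_\lambda(g)/F_\lambda$ is divisible by $p^{w-\lfloor w/p\rfloor}$, where $w=w_p(\lambda)$. For the trivial character this is the known divisibility of the number of solutions of $g^p=1$ in $S_n$. That result is due to Chowla, Herstein and Moore for $p=2$, and to Dress and Yoshida, and Grady and Newman, in general. See~\cite[Section~1]{KM} for its history.
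\end{remark}

To prove Theorem~\ref{thm:div} we need a family of power series that is preserved when a partition is replaced by its quotient. For a sequence $u=(u_0,u_1,\dots)$ in $\cO$ we put
\[
	E_u(t)=\exp\Big(\sum_{k\geq0}\frac{u_kt^{p^k}}{p^{d_k}}\Big),
	\qquad
	M_\lambda(u)=\min_\tau v\big(H(\lambda)\,s_{\lambda/\tau}[E_u]\big),
\]
and we define a new sequence $u'$ in $\cO$ by
\begin{equation}\label{eq:uprime}
	u'_k=u_{k+1}-p^{b_{k+1}}u_0^{p^{k+1}},\qquad k\geq0.
\end{equation}
Since $d_{k+1}=d_k+p^k$, a comparison of logarithms gives
\begin{equation}\label{eq:split}
	E_u(t)=\AH(u_0t)\,E_{u'}(t^p/p).
\end{equation}

\begin{lemma}\label{lem:descent}
For every partition $\lambda$ and every sequence $u$ in $\cO$ the following hold.
\begin{enumerate}
	\item[(a)] $M_\lambda(u)\geq\sum_iM_{\lambda^i}(u')$.
	\item[(b)] $M_\lambda(u)\geq0$.
	\item[(c)] If $v(u_1-u_0^p)\geq\delta$ and $v(u_k)\geq\delta p^{k-1}$ for all $k\geq2$, then $M_\lambda(u)\geq\delta\,w_p(\lambda)$.
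\end{enumerate}
\end{lemma}

\begin{proof}
All numbers $s_{\sigma/\tau}[\AH(u_0t)]$ lie in $\cO$, because they are determinants with entries in $\cO$. By~\eqref{eq:split} and~\eqref{eq:product}, the number $H(\lambda)s_{\lambda/\tau}[E_u]$ is therefore an $\cO$-linear combination of the numbers $H(\lambda)s_{\lambda/\sigma}[E_{u'}(t^p/p)]$. By~\eqref{eq:littlewood}, \eqref{eq:product} and~\eqref{eq:hooks}, each of these is either zero or a unit times
\begin{equation}\label{eq:term}
	\prod_i p^{|\sigma^i|}\,H(\lambda^i)\,s_{\lambda^i/\sigma^i}[E_{u'}].
\end{equation}
This proves (a). Part (b) follows by induction on $|\lambda|$, starting from $M_\emptyset(u)=0$.

Under the assumptions of (c), formula~\eqref{eq:uprime} gives $v(u'_k)\geq\delta p^k$ for all $k\geq0$. Choose $\pi$ with $v(\pi)=\delta$. Then $E_{u'}(t)=E_{\tilde u}(\pi t)$, where $\tilde u_k=u'_k/\pi^{p^k}$ lies in $\cO$. By~\eqref{eq:product} and part (b) for $\tilde u$, the $i$th factor of~\eqref{eq:term} has valuation at least
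\[
	|\sigma^i|+\delta\big(|\lambda^i|-|\sigma^i|\big)\geq\delta|\lambda^i|.
\]
Summing over $i$ gives (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Let $z\in\cO$, and let $u$ be the sequence with $u_0=1$, $u_e=z$ and all other entries zero. Then $E_u$ is the series in~\eqref{eq:div}. Write $u^{(s)}$ for the result of applying~\eqref{eq:uprime} $s$ times. We claim that for $0\leq s\leq e-1$:
\begin{itemize}
	\item $u^{(s)}_0$ is an integer that is independent of $z$ and prime to $p$;
	\item for $k\geq1$, the difference $u^{(s)}_k-u_{k+s}$ is an integer that is independent of $z$ and divisible by $p^{b_{k+1}}$.
\end{itemize}
This is clear for $s=0$. Suppose that it holds for some $s\leq e-2$. Then $u_{s+1}=0$, so $u_1^{(s)}$ is an integer that is independent of $z$ and divisible by $p^{b_2}=p^{p-1}$. Hence $u_0^{(s+1)}=u_1^{(s)}-(u_0^{(s)})^p$ has the first property. The second property for $s+1$ follows from~\eqref{eq:uprime} and $b_{k+2}\geq b_{k+1}$.

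Now take $y=u^{(e-1)}$. The claim shows that $y_1-y_0^p=z-a$ for an integer $a$ that is prime to $p$ and independent of $z$, with $a=1$ if $e=1$. It also shows that $v(y_k)\geq b_{k+1}\geq\delta p^{k-1}$ for $k\geq2$. So $y$ satisfies the assumptions of Lemma~\ref{lem:descent}(c) as soon as $v(z-a)\geq\delta$. We apply part (a) of the lemma $e-1$ times and then part (c). This gives
\[
	M_\lambda(u)\geq\sum_\nu M_\nu(y)\geq\delta\sum_\nu w_p(\nu),
\]
where $\nu$ runs over the components of the $(e-1)$-fold iterated $p$-quotient of $\lambda$. By~\eqref{eq:hooks} the last sum is $w_m(\lambda)$.
\end{proof}

\section{Vanishing coefficients}\label{sec:van}

\subsection{Coefficients as values of a polynomial}

The two lemmas of this subsection apply to any polynomial with the property found in Theorem~\ref{thm:div}.

\begin{definition}
Let $w\geq1$ and let $a$ be an integer prime to $p$. A polynomial $f(z)=\sum_{j=0}^wf_jz^j\in\mathbb{Q}[z]$ is \textbf{concentrated of order $w$ at $a$} if $v(f(z))\geq\delta w$ for all $z\in\overline{\mathbb{Q}}_p$ with $v(z-a)\geq\delta$.
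\end{definition}

\begin{lemma}\label{lem:interp}
Let $f$ be concentrated of order $w$ at $a$. Then there are rational numbers $\varepsilon_i$ with $\varepsilon_0=f_0$ and $v(\varepsilon_i)\geq\delta i$ such that, for $0\leq j\leq w$,
\begin{equation}\label{eq:g}
	f_j=(-a)^{-j}\binom wj\,g(j),
	\qquad\text{where}\quad
	g(X)=\sum_{i=0}^w\frac{\varepsilon_i}{(w)_i}\,(X)_i.
\end{equation}
\end{lemma}

\begin{proof}
Put $\zeta=-z/a$ and expand $f=\sum_{i=0}^w\varepsilon_i\zeta^i(1+\zeta)^{w-i}$. Comparing the coefficients of $\zeta^j$ gives~\eqref{eq:g}, because $\binom{w-i}{j-i}=\binom wj(j)_i/(w)_i$.

Let $v(\eta)\geq\delta$ and take $\zeta=1/(\eta-1)$. Then $\zeta$ is a unit and $1+\zeta=\eta\zeta$, so $v(z-a)\geq\delta$. Hence $\sum_i\varepsilon_i\eta^{w-i}=\zeta^{-w}f(z)$ has valuation at least $\delta w$. By (P1) we get $v(\varepsilon_i)+\delta(w-i)\geq\delta w$.
\end{proof}

For odd $p$ we have $\delta>1/(p-1)$, so that the numerators in $g$ gain powers of $p$ faster than the denominators. In that case we define
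\[
	c_p=\Big(\delta-\frac1{p-1}\Big)^{-1}=\frac{p(p-1)}{p^2-3p+1}\leq6,
	\qquad
	N_p(w)=\max\big\{0\leq i\leq w\mid v((w)_i)\geq\delta i\big\}.
\]
By~\eqref{eq:binom} we have $N_p(w)\leq c_p\log_pw$.

\begin{lemma}\label{lem:count}
Let $f$ be concentrated of order $w$, put $L=\log_pw$, and suppose that $v(f_{j_0})\leq V<\infty$ for some index $j_0$.
\begin{enumerate}
	\item[(a)] If $p$ is odd, then there is an integer $N\leq c_p(V+L)$ such that $v(f_j)\leq V+(N+1)L$ for all but at most $N$ indices $0\leq j\leq w$. In particular, at most $N$ of these $f_j$ are zero. If $V=0$, then $N\leq N_p(w)$.
	\item[(b)] If $p=2$, then at most $4(V+L)$ indices $0\leq j\leq w$ with $j\equiv j_0\bmod4$ satisfy $f_j=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=\sum_i\gamma_i(X)_i$ with $\gamma_i=\varepsilon_i/(w)_i$. By Lemma~\ref{lem:interp} and~\eqref{eq:binom},
\begin{equation}\label{eq:gamma}
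	v(\gamma_i)\geq\delta i-v((w)_i)\geq\delta i-v(i!)-L,
	\qquad
	v(g(j_0))\leq V.
\end{equation}

(a) Let $\mu$ and $N$ be as in (P2) for this expansion. Then $v(\gamma_N)=\mu\leq v(g(j_0))\leq V$. So~\eqref{eq:gamma} gives $N/c_p-L\leq V$. If $V=0$, it also gives $v((w)_N)\geq\delta N$, so that $N\leq N_p(w)$.

The difference of two distinct integers in $[0,w]$ has valuation at most $L$. For each of the $N$ zeros $\alpha_k\in\cO$ of $g$ there is therefore at most one index $j$ with $v(j-\alpha_k)>L$. All other indices satisfy $v(g(j))\leq V+NL$ by (P2). The binomial coefficient in~\eqref{eq:g} adds at most $L$.

(b) Consider the polynomial $g(j_0+4Y)$ in $Y$. Among $i$ consecutive integers at least $\lfloor i/2\rfloor$ are even and at least $\lfloor i/4\rfloor$ are multiples of four. So all coefficients of $(j_0+4Y)_i$ have valuation at least
\[
	\lfloor i/2\rfloor+\lfloor i/4\rfloor\geq v(i!)-i/4.
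\]
By~\eqref{eq:gamma} with $\delta=1/2$, all coefficients of $\gamma_i(j_0+4Y)_i$ have valuation at least $i/4-L$. This term has degree at most $i$, so the coefficient of $Y^k$ in $g(j_0+4Y)$ has valuation at least $k/4-L$. The constant term has valuation at most $V$. By (P2) there are at most $4(V+L)$ zeros in $\cO$.
\end{proof}

\subsection{Odd prime powers}\label{sec:odd}

We now reach the main result.

\begin{theorem}\label{thm:odd}
Let $m$ be a power of an odd prime $p$ and let $\lambda$ be any partition with $m$-weight $w\geq1$. Then the number of indices $0\leq j\leq w$ with $r_{\lambda,j}=0$, or equivalently with $\chi_\lambda(m^j,1^{n-mj})=0$, is at most
\[
	N_p(w)\leq\frac{p(p-1)}{p^2-3p+1}\,\log_pw.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:div} the polynomial~\eqref{eq:FR} is concentrated of order $w$. Its constant term is one, so Lemma~\ref{lem:count}(a) applies with $j_0=0$ and $V=0$.
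\end{proof}

\begin{example}
Let $m=3$ and $\lambda=(4,3,2,1)$, so that $w=3$. Then
\[
	R_\lambda(y)=y^3+15y^2+175=(y+1)^3+12(y+1)^2-27(y+1)+189.
\]
The numbers $12$, $-27$ and $189$ are the $\varepsilon_i$ of Lemma~\ref{lem:interp}. There is one vanishing coefficient, and $N_3(3)=1$. In general, Theorem~\ref{thm:odd} shows that the Yablonskii--Vorob'ev polynomial of degree $k(k+1)/2$ has $O(\log k)$ vanishing coefficients.
\end{example}

\subsection{Weights without vanishing coefficients}\label{sec:regular}

In this subsection $p$ may be any prime. We call an integer $w\geq1$ \textbf{generic} for $p$ if $v\big(\binom wi\big)<\delta i$ for all $1\leq i\leq w$.

\begin{theorem}\label{thm:regular}
Let $m=p^e$ and let $\lambda$ be any partition whose $m$-weight $w$ is generic for $p$. Then no coefficient of $R_\lambda$ vanishes, and
\begin{equation}\label{eq:exact}
	v(r_{\lambda,j})=v\bigg(\binom wj\bigg)+j\,v\big((m-1)!\big),\qquad 0\leq j\leq w.
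\end{equation}
The generic integers have lower density at least $1-\frac1{p-1}-\frac1{p^{p-1}-1}$ if $p$ is odd, and at least $\frac7{120}$ if $p=2$.
\end{theorem}

\begin{remark}
All characters in a $p$-block of $S_n$ have the same $p$-weight $w$, and the class $(p^j,1^{n-pj})$ meets a defect group precisely when $j\leq w$. Suppose that $w$ is generic. Then no character of the block vanishes at an element $g$ of order $p$ of the defect group, and the power of $p$ in $\chi(g)/\chi(1)$ is the same for all characters $\chi$ of the block, whatever their height.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Apply Lemma~\ref{lem:interp} to~\eqref{eq:FR}. For each integer $j$ we have
\[
	g(j)=1+\sum_{i=1}^w\varepsilon_i\binom wi^{-1}\binom ji,
\]
and every term of the sum has positive valuation because $w$ is generic. So $g(j)$ is a unit, which is~\eqref{eq:exact}.

Suppose that $w$ is not generic, say $v\big(\binom wi\big)\geq\delta i$. By~\eqref{eq:binom} there is an integer $0\leq k<i$ with
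\begin{equation}\label{eq:bad}
	v(w-k)\geq\lceil\delta i\rceil\geq\lceil\delta(k+1)\rceil.
\end{equation}
Since $w-k$ is positive, each $k$ accounts for at most $Xp^{-\lceil\delta(k+1)\rceil}$ integers $w\leq X$. The sequence $\lceil\delta(k+1)\rceil$ takes each positive multiple of $p-1$ twice and each other positive integer once. Summing over $k$ gives the density for odd $p$.

For $p=2$ we restrict to $w\equiv7\bmod8$. Then $\binom wi$ is odd for $i<8$, so that $i\geq8$ in~\eqref{eq:bad}. Hence $8$ divides $w-k$ and $k+1=8l$ for some $l\geq1$. These values of $k$ account for a proportion of at most $\sum_{l\geq1}2^{-4l}=\frac1{15}$ of all integers, and $\frac18-\frac1{15}=\frac7{120}$.
\end{proof}

\subsection{Wronskian Hermite polynomials}\label{sec:hermite}

If $m$ is even and $\lambda$ is self-conjugate, then $r_{\lambda,j}=0$ for all odd $j$. So Theorem~\ref{thm:odd} cannot hold for $p=2$ without a further assumption. It turns out that one non-zero coefficient controls its whole residue class modulo four.

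\begin{theorem}\label{thm:hermite}
Let $m$ be a power of two and let $\lambda$ be a partition of $n$ with $m$-weight $w\geq1$.
\begin{enumerate}
	\item[(a)] If $r_{\lambda,j_0}\neq0$, then at most $4(mj_0+1)\log_2n$ vanishing coefficients satisfy $j\equiv j_0\bmod4$. This applies to every partition with $j_0=0$.
	\item[(b)] Let $m=2$. If $r_{\lambda,1}r_{\lambda,2}r_{\lambda,3}\neq0$, then $\He_\lambda$ has at most $64\log_2n$ vanishing coefficients. The proportion of partitions of $n$ that satisfy this condition tends to one as $n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
The non-zero integer $r_{\lambda,j_0}$ has absolute value at most $n^{mj_0}$. So (a) is Lemma~\ref{lem:count}(b) for the polynomial~\eqref{eq:FR}, with $V=mj_0\log_2n$. Adding the bounds for $j_0=0,1,2,3$ gives the first statement of (b).

Let $C_k$ be the sum of the $k$th powers of the contents of the boxes of $\lambda$. For $m=2$, the evaluation of central characters in terms of contents~\cite{CGS} gives
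\begin{gather*}
	r_{\lambda,1}=-C_1,\qquad
	r_{\lambda,2}=\tfrac12\big(C_1^2-3C_2+n(n-1)\big),\\
	r_{\lambda,3}=-\tfrac16\big(C_1^3-9C_1C_2+20C_3+3(n^2-9n+10)C_1\big).
\end{gather*}
Fix a partition of $n-1$ and add a box of content $c$. The three expressions become polynomials in $c$ with leading terms $-c$, $-c^2$ and $-2c^3$. Addable boxes have distinct contents, so at most six of them give $r_{\lambda,1}r_{\lambda,2}r_{\lambda,3}=0$.

Let $\mathcal{P}(n)$ be the number of partitions of $n$. By double counting, at most $6\mathcal{P}(n-1)/k$ partitions of $n$ with at least $k$ removable boxes violate the condition. A partition with fewer than $k$ removable boxes has fewer than $k$ different parts, and there are at most $(n+1)^{2k}=o(\mathcal{P}(n))$ of those. Since $k$ is arbitrary, the proof is complete.
\end{proof}

\section{Partitions with many vanishing coefficients}\label{sec:sharp}

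In this section $m\geq2$ is any integer.

\begin{theorem}\label{thm:sharp}
For every $t\geq1$ there is a partition $\lambda$ with $|\lambda|\leq(m+1)^{2mt+2}$ and $w_m(\lambda)>t$ such that
\[
	r_{\lambda,1}=r_{\lambda,2}=\dots=r_{\lambda,t}=0.
\]
Consequently, if $m$ is a fixed odd prime power, then the largest number of vanishing coefficients among the partitions of size at most $n$ is of exact order $\log n$.
\end{theorem}

\begin{proof}
We allow parts equal to zero, so that every finite set of non-negative integers is the set of degrees of a partition. By a theorem of Kerov and Olshanski~\cite{KerovOlshanski}, see also~\cite[Section~4]{IvanovOlshanski}, for each $\sigma\vdash s$ the function $(n)_s\,\chi_\lambda(\sigma,1^{n-s})/F_\lambda$ of $\lambda$ is a polynomial in
\[
	\sum_i\Big(\big(\lambda_i-i+\tfrac12\big)^k-\big(-i+\tfrac12\big)^k\Big),\qquad 1\leq k\leq s.
\]
Put $K=mt$. If two sets of degrees have the same power sums of orders $0,1,\dots,K$, then the two partitions therefore have the same size and the same numbers~\eqref{eq:r} for $j\leq t$.

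We produce such a pair with a variant of Prouhet's construction~\cite{Prouhet}. Let $Q=(m+1)^{K+1}-1$, and let $D$ be the set of integers in $[0,Q]$ whose digits in base $m+1$ are all less than $m$. Then
\[
	\sum_{x\in D}y^x=\prod_{k=0}^K\Big(1+y^{(m+1)^k}+\dots+y^{(m-1)(m+1)^k}\Big).
\]
Every factor vanishes at each $m$th root of unity $\omega\neq1$, and so $\sum_{x\in D}x^l\omega^x=0$ for $0\leq l\leq K$. It follows that the sets $D_i=\{x\in D\mid x\equiv i\bmod m\}$ all have the same power sums of orders $0,1,\dots,K$.

The set $B=\{0,m,2m,\dots,Q\}$ is the set of degrees of an $m$-core, for which~\eqref{eq:r} is zero for all $j\geq1$. Let $\lambda$ be the partition with set of degrees $(B\setminus D_0)\cup D_1$. Then $r_{\lambda,j}=0$ for $1\leq j\leq t$, and $|\lambda|\leq(Q+1)^2$. The degrees of $\lambda$ include the multiple $Q$ of $m$, but they do not include $0$. So $\lambda$ is not an $m$-core and its weight $w$ is positive. As $r_{\lambda,w}\neq0$, we must have $w>t$.

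The last statement follows by combining this with Theorem~\ref{thm:odd}.
\end{proof}

\section{Generalization to other cycle types}\label{sec:general}

The characters at other cycle types appear as the coefficients of $H(\lambda)s_\lambda[A]$ when more power sums of $A$ are non-zero. These polynomials are the Wronskian Appell polynomials of~\cite{BHSS}. Throughout this section $p$ is odd.

\subsection{Additional cycles of arbitrary length}

Theorem~\ref{thm:div} holds for skew shapes, and this allows us to start from any non-zero character value in place of the degree.

\begin{theorem}\label{thm:extra}
Let $m=p^e$, and let $\lambda\vdash n$ and $\sigma\vdash s$ be such that $s\leq n$ and $\chi_\lambda(\sigma,1^{n-s})\neq0$. Then
\[
	\chi_\lambda(\sigma,m^j,1^{n-s-mj})=0
\]
for at most $c_p(s+1)\log_pn$ of the indices $j\geq0$ with $j\leq w_m(\lambda)$ and $mj\leq n-s$.
\end{theorem}

\begin{proof}
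We may assume that $w=w_m(\lambda)\geq1$. Put
\[
	f(z)=\sum_{\tau\vdash s}\chi_\tau(\sigma)\,H(\lambda)\,s_{\lambda/\tau}\big[\exp(t+zt^m/p^{d_e})\big].
\]
By~\eqref{eq:frobenius}, the coefficient $f_j$ is the character value in question times a non-zero factor if $mj\leq n-s$, and it is zero otherwise. The Murnaghan--Nakayama rule shows that $f_j=0$ for $j>w$. So $f$ is concentrated of order $w$ by Theorem~\ref{thm:div}.

The constant term $f_0=(n)_s\,\chi_\lambda(\sigma,1^{n-s})/F_\lambda$ is non-zero and has absolute value at most $n^s$. It is an integer, by Lemma~\ref{lem:descent}(b) with $u=(1,0,0,\dots)$ at every prime. Now apply Lemma~\ref{lem:count}(a) with $V=s\log_pn$.
\end{proof}

\subsection{Elements of prime power order}

Fix $e\geq1$ and write $w_k=w_{p^k}(\lambda)$, so that $w_0=n$. A class of elements of order dividing $p^e$ is described by a tuple $(j_1,\dots,j_e)$, where $j_k$ is the number of cycles of length $p^k$. We call the class \textbf{admissible} for $\lambda$ if
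\begin{equation}\label{eq:admissible}
	j_k+pj_{k+1}+\dots+p^{e-k}j_e\leq w_k,\qquad 1\leq k\leq e.
\end{equation}
For $l\geq k$, the removal of a border strip of size $p^l$ lowers the $p^k$-weight by $p^{l-k}$. Hence $\chi_\lambda$ vanishes on all classes that are not admissible. The converse is almost true, again for every partition.

\begin{theorem}\label{thm:ppower}
There is a constant $C$, depending only on $e$, with the following property. For every odd prime $p$ and every partition $\lambda$ with $w_e\geq1$, the proportion of admissible classes on which $\chi_\lambda$ vanishes is at most
\[
	C\,\frac{(1+\log w_e)^{2e}}{w_e}.
\]
\end{theorem}

We choose the numbers $j_e,j_{e-1},\dots,j_1$ one at a time, moving from the $e$-fold iterated quotient down to $\lambda$. For $0\leq k\leq e$ let
\[
	\Phi_k(u)=\prod_\nu H(\nu)\,s_\nu[E_u],
\]
where $\nu$ runs over the $p^k$ components of the $k$-fold iterated $p$-quotient of $\lambda$. If $u_l$ is given degree $p^l$, then $\Phi_k$ is a homogeneous polynomial of degree $w_k$. Let $\varphi_k(j_{k+1},\dots,j_e)$ be the coefficient of $u_1^{j_{k+1}}\cdots u_{e-k}^{j_e}$ in $\Phi_k(1,u_1,\dots,u_{e-k},0,0,\dots)$. Then $\varphi_e=1$. By~\eqref{eq:frobenius}, the number $\varphi_0(j_1,\dots,j_e)$ is the value of $\chi_\lambda$ on the corresponding class times a non-zero factor.

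\begin{lemma}\label{lem:step}
Let $1\leq k\leq e$, and let $j_{k+1},\dots,j_e$ satisfy the inequalities~\eqref{eq:admissible} with index greater than $k$. Put
\[
	W=w_k-\sum_{l>k}p^{l-k}j_l\geq0,
	\qquad
	f(z)=\sum_{j\geq0}\varphi_{k-1}(j,j_{k+1},\dots,j_e)\,z^j.
\]
Then $f$ has degree at most $W$ and $v(f_W)=v(\varphi_k(j_{k+1},\dots,j_e))$. If $W\geq1$, then $f$ is concentrated of order $W$ at $1$.
\end{lemma}

\begin{proof}
We have $E_u(t)=\exp(u_0t)\,E_{(u_1,u_2,\dots)}(t^p/p)$. Expand $s_\nu[E_u]$ by~\eqref{eq:product}. By~\eqref{eq:littlewood}, only the partitions $\sigma$ with the same $p$-core as $\nu$ contribute, and the term of $\sigma$ has degree $|\sigma|$ in $u_0$. The lowest term comes from the core itself, whose hook product is prime to $p$. Together with~\eqref{eq:hooks} this gives
\[
	\Phi_{k-1}(u_0,u_1,\dots)=\theta\,u_0^{w_{k-1}-pw_k}\,\Phi_k(u_1,u_2,\dots)+\text{terms of higher degree in }u_0,
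\]
where $\theta$ is a $p$-adic unit. By homogeneity, the monomial $u_1^ju_2^{j_{k+1}}\cdots u_{e-k+1}^{j_e}$ can occur in $\Phi_{k-1}$ only with the power $w_{k-1}-pw_k+p(W-j)$ of $u_0$. Hence $f_j=0$ for $j>W$, and $f_W=\theta\,\varphi_k(j_{k+1},\dots,j_e)$.

Let $v(z-1)\geq\delta$. By Lemma~\ref{lem:descent}(c), the value $\Phi_{k-1}(1,z,u_2,u_3,\dots)$ has valuation at least $\delta w_k$ whenever $v(u_l)\geq\delta p^{l-1}$ for all $l\geq2$. The number $f(z)$ is the coefficient of $u_2^{j_{k+1}}\cdots u_{e-k+1}^{j_e}$ in this polynomial, so (P1) gives $v(f(z))\geq\delta W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ppower}]
Put $L_k=1+\log_pw_k$, and define $V_e=1$ and $V_{k-1}=14L_k^2V_k$. Since $L_1\geq\dots\geq L_e\geq1$, we have $V_{k-1}\leq(14L_k^2)^e$.

Fix $j_{k+1},\dots,j_e$ as in Lemma~\ref{lem:step}, with $v(\varphi_k)\leq V_k$. If $W\geq1$, we apply Lemma~\ref{lem:count}(a) with $j_0=W$ and $V=V_k$. It gives $N\leq6(V_k+L_k)\leq12V_kL_k$, and so $V_k+(N+1)L_k\leq V_{k-1}$. Hence
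\[
	v\big(\varphi_{k-1}(j_k,\dots,j_e)\big)\leq V_{k-1}
\]
for all but at most $N\leq V_{k-1}$ values $0\leq j_k\leq W$. If $W=0$, this follows from Lemma~\ref{lem:step} directly.

Suppose that $\chi_\lambda$ vanishes on an admissible class. Then $v(\varphi_e)\leq V_e$ and $v(\varphi_0)>V_0$, so there is an index $k$ with $v(\varphi_k)\leq V_k$ and $v(\varphi_{k-1})>V_{k-1}$. The number of such classes is therefore at most
\[
	\sum_{k=1}^eV_{k-1}\prod_{l\neq k}(w_l+1).
\]
On the other hand, every tuple with $j_l\leq w_l/e$ for all $l$ is admissible, because $p^{l-k}w_l\leq w_k$ for $l\geq k$. So there are at least $\prod_{l=1}^e\big((w_l+1)/e\big)$ admissible classes. The proportion of zeros is thus at most
\[
	(14e)^e\sum_{k=1}^e\frac{(1+\log w_k)^{2e}}{w_k}.
\]
The function $(1+\log x)^{2e}/x$ is positive and continuous on $[1,\infty)$ and eventually decreasing. Since $w_k\geq w_e$, each term is bounded by a constant, depending only on $e$, times the last one.
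\end{proof}

\section{Conclusion and further research}\label{sec:conclusion}

For an odd prime power $m$, the weight of a partition accounts for all zeros of its character at products of $m$-cycles, apart from a number of exceptions whose maximal order we have determined. The quotient is again the right tool, as it was for the explicit formulas in~\cite{BDS}. Several questions are not answered by our method.

In the Hermite case, Theorem~\ref{thm:hermite} is unconditional only for the indices that are multiples of four. A bound for all partitions and all indices requires control of the first non-zero coefficient in the other three residue classes. The theorem of~\cite{MasoeroRuzza} shows that some odd index gives a non-zero coefficient when $\lambda$ is not self-conjugate, but it does not treat the classes separately.

If $m$ is not a prime power, then Theorem~\ref{thm:sharp} still applies, but we have no upper bound. It is natural to ask whether the number of vanishing coefficients is $O(\log w)$ for every odd $m$. In the same way, Theorem~\ref{thm:extra} reaches elements of mixed order only when the additional cycles move few points. Our results therefore do not determine the density of zeros in the full character table, which is the problem raised in~\cite{MillerScheinerman,PS}.

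Finally, the constants in Theorems~\ref{thm:odd} and~\ref{thm:sharp} differ by a factor of about $2p$ when $m=p$ is large. We do not know which of the two is closer to the truth.

\end{document}
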